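\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\LL}{\mathrm{L}}

\title{Rank-one convex Hessians and saddle points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cassese's theorem that the second derivatives of a rank-one convex
function on $\R^{d\times m}$ are Radon measures, with the same quantitative bound. The null
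Lagrangian and the sup-convolution of the original argument are replaced by the area formula
for one explicit injective map.
\end{abstract}
\maketitle

\section{Introduction}
The gradient of a convex function has locally bounded variation. In the vectorial calculus of
variations convexity is often available only along rank-one lines, and one would like to know
whether this regularity survives:
\begin{center}
$(Q)$\quad\textit{If $f$ is rank-one convex, does $Df$ have locally bounded variation?}
\end{center}
The answer depends on the space on which $f$ is defined. Counterexamples were given by Conti,
Faraco and Maggi \cite{CFM} for diagonal $2\times2$ matrices, by the same authors with M\"uller
\cite{CFMM} for symmetric $2\times2$ matrices, and by Kirchheim and Kristensen \cite{KK} for
symmetric matrices of every size $n\ge2$. Pointwise second derivatives nevertheless exist almost
everywhere, as Hirsch showed in \cite{Hirsch}.

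For the full matrix space, Cassese \cite[Theorem 1.1]{Cassese} recently proved that the answer
is yes. The purpose of this note is to give a simpler proof of that theorem.

\begin{theorem}[Cassese]\label{thm:main}
If $f:\R^{d\times m}\to\R$ is rank-one convex, then the distribution $D^2f$ is a matrix-valued
Radon measure, and for all $A\in\R^{d\times m}$ and $r>0$
\[
 |D^2f|(B_r(A))\lesssim_{d,m} r^{dm-1}\Lip(f;B_{2r}(A)).
\]
\end{theorem}

The estimate stated in \cite{Cassese} has $B_{8r}(A)$ on the right, and so follows from this one.
We deduce the theorem from a bound which needs only convexity in each of two vector variables.

\begin{proposition}\label{prop:mixed}
Let $U\subset\R^2$ be the open unit disc and $\Omega=U\times U$. Suppose that
$f=f(x,y)\in C^2(\R^2\times\R^2)$ is convex in $x$ for each $y$ and convex in $y$ for each $x$,
and that $|Df|\le1$ on $\overline\Omega$. Then, for $\lambda>1$,
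\[
 \bigl|\Omega\cap\{|\det f_{xy}|>\lambda^2\}\bigr|\le 38\pi^2\lambda^{-4/3}.
\]
Consequently $\int_\Omega|\det f_{xy}|^{1/2}\le115\pi^2$.
\end{proposition}

Section \ref{sec:overview} explains the idea and its relation to earlier work. The complete proof
is in Sections \ref{sec:algebra} and \ref{sec:proof}, and Section \ref{sec:more} records two
variants.

\subsection{Notation and conventions}
Matrices carry the Frobenius norm, balls are open, $B_r=B_r(0)$, and $|E|$ is the Lebesgue measure
of a set $E$. A $2\times2$ matrix is written as the pair $(x,y)\in\R^2\times\R^2$ of its columns.
We write $f_x,f_y$ for the partial gradients and $f_{xx},f_{xy},f_{yy}$ for the $2\times2$ blocks
of the Hessian, with $(f_{xy})_{ij}=\partial_{x_i}\partial_{y_j}f$.

We use two textbook facts. A finite separately convex function on $\R^N$, and in particular a
rank-one convex one, is locally Lipschitz \cite[Chapter 2]{Dacorogna}. The area formula
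\cite[Section 3.3]{EG} gives, for a $C^1$ map $T:\R^k\to\R^k$ and a Borel set $E$,
\begin{equation}\label{eq:area}
 |T(E)|\le\int_E|\det DT|,\qquad\text{with equality if $T$ is injective on $E$.}
\end{equation}

\section{An overview of the problem and of the two proofs}\label{sec:overview}
\begin{definition}
A function $f:\R^{d\times m}\to\R$ is rank-one convex if $s\mapsto f(A+sR)$ is convex on $\R$ for
every matrix $A$ and every matrix $R$ of rank one.
\end{definition}

For smooth $f$ this means $D^2f[R,R]\ge0$ whenever $R$ has rank one. On $\R^{2\times2}$ these
inequalities bound $f_{xx}$, $f_{yy}$ and the symmetric part of $f_{xy}$ by $\Delta f$, whose
integral is controlled by the divergence theorem. They say nothing about the skew part of
$f_{xy}$, as the multiples of $f=\det$ show.

The proof in \cite{Cassese} bounds the fourth power of this missing component in $\LL^1$ on the
set where a paraboloid touches $f$ from above, and balances this against the measure of the
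complement. The main work is the quartic bound. It uses a duality description of the admissible
Hessians, a specially chosen quadratic null Lagrangian $K$, an integral estimate for $K$ that
remains valid for nonsmooth functions, and a matrix inequality
\cite[Lemmas 3.1, 3.2, 3.4 and 3.5]{Cassese}. These are applied to the sup-convolution of $f$,
whose Hessian has to be computed from that of $f$. The variant sketched in
\cite[Proposition 5.1]{Cassese} avoids the duality and replaces $K$ by a single minor, but keeps
the sup-convolution, the formula for its Hessian and the integral estimate.

We keep Cassese's balancing argument, including the exponent $4/3$, and obtain the quartic bound
without any of these tools. The idea is to subtract a paraboloid \emph{in one column only}:
\[
 F(x,y)=f(x,y)-\frac t2|y|^2.
\]
Then $F$ is still convex in $x$, and outside a set of measure $O(1/t)$ it is supported from above
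in $y$ by its tangent plane. On the remaining set $F$ behaves like a convex--concave saddle
function, so the map $(x+F_x,\,y-F_y)$ is injective there. Its Jacobian is at least
$(\det f_{xy})^2$ and its image has volume $O(t^2)$. This is already the quartic bound.

The ingredients of this step are classical. The monotonicity of $(F_x,-F_y)$ for saddle functions
is found in Rockafellar \cite{Rockafellar}. Adding the identity to a monotone map is Minty's
device \cite{Minty}, which Alberti and Ambrosio \cite{AA} used to estimate the derivatives and
minors of monotone maps. Counting critical points of a given type by the area formula appears in
\v Sver\'ak \cite{Sverak} and Guerra \cite{Guerra}, and touching paraboloids were applied to
rank-one convex functions by Hirsch \cite{Hirsch}. Our contribution is the observation that
contact in one column produces a monotone map whose Jacobian controls the missing component.

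\section{The algebraic inequalities}\label{sec:algebra}
The first lemma reduces the Hessian to the Laplacian and the determinant of the mixed block. The
block decomposition, and the control of the symmetric part of that block, also appear in
\cite[Proposition 5.1]{Cassese}.

\begin{lemma}\label{lemma:pointwise}
If $f\in C^2(\R^{2\times2})$ is rank-one convex, then $\Delta f\ge0$ and
\[
 |D^2f|^2\le2(\Delta f)^2+4\det f_{xy}.
\]
\end{lemma}
\begin{proof}
Put $C=f_{xy}$. For $a\in\R^2$ the matrices $(a,0)$, $(0,a)$ and $(a,\pm a)$ have rank at most
one, so $f_{xx}$, $f_{yy}$ and $P_\pm=f_{xx}+f_{yy}\pm(C+C^\top)$ are positive semidefinite. In
particular $\Delta f\ge0$. The norm of a positive semidefinite matrix is at most its trace, whence
\[
 |f_{xx}|^2+|f_{yy}|^2\le(\Delta f)^2,\qquad |C+C^\top|=\tfrac12|P_+-P_-|\le\Delta f.
\]
Every $2\times2$ matrix satisfies $|C+C^\top|^2=2|C|^2+2(\tr C)^2-4\det C$. Therefore
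\begin{equation}\label{eq:blocks}
 |D^2f|^2=|f_{xx}|^2+|f_{yy}|^2+2|C|^2\le|f_{xx}|^2+|f_{yy}|^2+|C+C^\top|^2+4\det C,
\end{equation}
and the two bounds above finish the proof.
\end{proof}

The second lemma is a standard Schur complement computation.

\begin{lemma}\label{lemma:det}
If $X,Y,C\in\R^{n\times n}$, with $X$ and $Y$ symmetric and positive definite, then
\[
 \det\begin{pmatrix}X&C\\-C^\top&Y\end{pmatrix}\ge(\det C)^2.
\]
\end{lemma}
\begin{proof}
The determinant is increasing on positive semidefinite matrices, so the left-hand side equals
\[
 \det X\,\det(Y+C^\top X^{-1}C)\ge\det X\,\det(C^\top X^{-1}C)=(\det C)^2.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:mixed} and Theorem \ref{thm:main}}\label{sec:proof}
Let $f$ be as in Proposition \ref{prop:mixed}. For $t>1$ put $F(x,y)=f(x,y)-\frac t2|y|^2$ and
define the contact set
\[
 G_t=\bigl\{(x,y)\in\Omega:\ F(x,y')\le F(x,y)+F_y(x,y)\cdot(y'-y)\ \text{for all }y'\in U\bigr\}.
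\]
This set is relatively closed in $\Omega$. The second-order condition at an interior maximum and
the inequality $f_{yy}\ge0$ give
\begin{equation}\label{eq:Fyy}
 0\le-F_{yy}\le tI\qquad\text{on }G_t.
\end{equation}

\begin{lemma}\label{lemma:contact}
For $t>1$ we have $|\Omega\setminus G_t|\le2\pi^2/t$.
\end{lemma}

This is the Alexandrov--Bakelman--Pucci argument (see \cite[Chapter 3]{CC}), carried out in each
slice $\{x\}\times U$. Its four-dimensional counterpart is \cite[Lemma 4.1]{Cassese}. The short
proof closes this section.

\begin{proof}[Proof of Proposition \ref{prop:mixed}]
Fix $t>1$ and consider the $C^1$ map
\[
 \Psi(x,y)=\bigl(x+F_x(x,y),\ y-F_y(x,y)\bigr).
\]
We claim that $\Psi$ is injective on $G_t$. Let $z=(x,y)$ and $z'=(x',y')$ belong to $G_t$. We
estimate $F$ at the two other corners $(x',y)$ and $(x,y')$, from below by convexity in the first
variable and from above by the definition of $G_t$:
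\begin{align*}
 F(z)+F_x(z)\cdot(x'-x)&\le F(x',y)\le F(z')+F_y(z')\cdot(y-y'),\\
 F(z')+F_x(z')\cdot(x-x')&\le F(x,y')\le F(z)+F_y(z)\cdot(y'-y).
\end{align*}
Adding the two lines gives
\[
 \bigl(F_x(z)-F_x(z')\bigr)\cdot(x-x')-\bigl(F_y(z)-F_y(z')\bigr)\cdot(y-y')\ge0.
\]
Thus $(\Psi(z)-\Psi(z'))\cdot(z-z')\ge|z-z'|^2$, which proves the claim.

Since $f_{xx}\ge0$, Lemma \ref{lemma:det} and \eqref{eq:Fyy} show that on $G_t$
\[
 \det D\Psi=\det\begin{pmatrix}I+f_{xx}&f_{xy}\\-f_{xy}^\top&I-F_{yy}\end{pmatrix}
 \ge(\det f_{xy})^2.
\]
On $\Omega$ we have $|x+F_x|\le2$ and $|y-F_y|\le t+2\le3t$, so $\Psi(G_t)$ lies in a product of
two closed discs of radii $2$ and $3t$. The equality case of \eqref{eq:area} now yields
\begin{equation}\label{eq:quartic}
 \int_{G_t}(\det f_{xy})^2\le\int_{G_t}\det D\Psi=|\Psi(G_t)|\le36\pi^2t^2.
\end{equation}
By Lemma \ref{lemma:contact} and Chebyshev's inequality on $G_t$,
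\[
 \bigl|\Omega\cap\{|\det f_{xy}|>\lambda^2\}\bigr|\le\frac{2\pi^2}{t}+\frac{36\pi^2t^2}{\lambda^4}.
\]
Taking $t=\lambda^{4/3}$ gives the first assertion. Integrating it in $\lambda$, we get
\[
 \int_\Omega|\det f_{xy}|^{1/2}\le|\Omega|+38\pi^2\int_1^\infty\lambda^{-4/3}\,\mathrm d\lambda
 =115\pi^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $f$ is smooth and rank-one convex on $\R^{2\times2}$, with $|Df|\le1$ on
$\overline\Omega$. It is convex in each column, so Proposition \ref{prop:mixed} applies. The
divergence theorem in each of the two discs gives $\int_\Omega\Delta f\le4\pi^2$. By Lemma
\ref{lemma:pointwise},
\begin{equation}\label{eq:two-by-two}
 \int_\Omega|D^2f|\le2\int_\Omega\Delta f+2\int_\Omega|\det f_{xy}|^{1/2}\le238\pi^2.
\end{equation}

Next let $f$ be smooth and rank-one convex on $\R^{d\times m}$, with $|Df|\le1$ on
$\overline B_{\sqrt3}$. We show that
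\begin{equation}\label{eq:smooth}
 \int_{B_1}|D^2f|\lesssim_{d,m}1.
\end{equation}
If $\min(d,m)=1$, then $f$ is convex, $|D^2f|\le\Delta f$, and the divergence theorem suffices.
Otherwise choose two rows and two columns, and write a matrix as $(x,y,w)$, where $(x,y)$ is the
chosen submatrix and $w$ lists the remaining entries, if any. Each $f(\cdot,\cdot,w)$ is rank-one
convex, and
\[
 B_1\subset\Omega\times\{|w|<1\}\subset B_{\sqrt3}.
\]
Integrating \eqref{eq:two-by-two} over $|w|<1$ bounds in $\LL^1(B_1)$ all second derivatives in the
variables $(x,y)$. Any two entries lie in a common $2\times2$ submatrix, so \eqref{eq:smooth}
follows.

Finally, let $f$ be any rank-one convex function. The number $L=\Lip(f;B_{2r}(A))$ is finite, and
the estimate is trivial if $L=0$. Passing to $Z\mapsto f(A+rZ)/(rL)$, we may assume $A=0$ and
$r=L=1$; undoing this change produces the factor $r^{dm-1}L$. For $\delta<2-\sqrt3$, the standard
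mollification $f_\delta$ is rank-one convex and has $|Df_\delta|\le1$ on $\overline B_{\sqrt3}$, so
it satisfies \eqref{eq:smooth}. Since $D^2f_\delta\to D^2f$ in distributions, the Riesz
representation theorem shows that $D^2f$ is a measure on $B_1$ whose total variation obeys the
same bound. As the ball was arbitrary, $D^2f$ is a Radon measure on $\R^{d\times m}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:contact}]
Fix $x\in U$ and let $E=\{y:(x,y)\in G_t\}$. For $q\in\R^2$ with $|q|<t-1$, maximise
$y\mapsto F(x,y)+q\cdot y$ over $\overline U$. On $\partial U$ the outward radial derivative of
this function is at most $1-t+|q|<0$, so the maximum is attained at some $y\in U$. There
$-F_y(x,y)=q$, and maximality says precisely that $y\in E$. Hence the image of $E$ under
$-F_y(x,\cdot)$ contains the open disc of radius $t-1$. By \eqref{eq:area} and \eqref{eq:Fyy},
\[
 \pi(t-1)^2\le\int_E|\det F_{yy}(x,y)|\,\mathrm dy\le t^2|E|.
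\]
Thus $|U\setminus E|\le\pi-\pi(1-1/t)^2\le2\pi/t$, and it remains to integrate over $x\in U$.
\end{proof}

\section{Some variants}\label{sec:more}
\subsection{A smaller cone}
The argument also proves \cite[Proposition 5.1]{Cassese}, in which $f:\R^{2\times2}\to\R$ is
assumed convex only in the directions $(a,0)$, $(0,a)$ and $(a,a)$. For smooth $f$ the matrices
$f_{xx}$, $f_{yy}$ and $P_+$ from the proof of Lemma \ref{lemma:pointwise} are still positive
semidefinite. The sum of their traces is
\[
 S=2\Delta f+2\operatorname{div}_xf_y,
\]
and \eqref{eq:blocks} gives $|D^2f|^2\le2S^2+4\det f_{xy}$. The divergence theorem bounds
$\int_\Omega S$, so the proof of Theorem \ref{thm:main} applies with $S$ in place of $\Delta f$.

\subsection{Other dimensions}
If $x$ and $y$ range over $\R^n$ and $U$ is the unit ball of $\R^n$, the same proofs of Lemma
\ref{lemma:contact} and \eqref{eq:quartic} give $|\Omega\setminus G_t|\lesssim_n1/t$ and
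$\int_{G_t}(\det f_{xy})^2\lesssim_nt^n$. With $t=\lambda^{2n/(n+1)}$, Proposition
\ref{prop:mixed} becomes
\[
 \bigl|\Omega\cap\{|\det f_{xy}|^{1/n}>\lambda\}\bigr|\lesssim_n\lambda^{-2n/(n+1)},
 \qquad\lambda>1.
\]
The right-hand side is integrable at infinity exactly when $n\ge2$. This agrees with the example in
\cite{CFM}, where $n=1$ and $f_{xy}$ is not a bounded measure.

\end{document}
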